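\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\title[Global Bohr Property]{A short proof of the global Bohr
property of bases in spaces of analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Aytuna and Djakov.
If a basis $(\varphi_n)$ in the space of analytic functions on
$\mathbb{C}^d,$ or on a Stein manifold with the Liouville Property,
contains a constant, then to each compact $K$ there corresponds a
compact $K_1$ with $\sum |c_n| \sup_K |\varphi_n| \leq \sup_{K_1}|f|$
for all $f=\sum c_n\varphi_n.$ The reason is that on such a manifold
every continuous seminorm $p$ with $p(1)=1$ is majorized by the
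maximum modulus over some compact set. This follows from one
application of Montel's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of H. Bohr \cite{B}, in the sharp form due to
M. Riesz, I. Schur and F. Wiener, says that $\sum |c_n| 3^{-n}\leq 1$
whenever $\sum c_n z^n$ is analytic and bounded by $1$ in the unit
disc. Versions for power series in several variables were found by
H. P. Boas and D. Khavinson \cite{BK} and by L. Aizenberg
\cite{Aiz00}.

L. Aizenberg, A. Aytuna and P. Djakov \cite{AAD00,AAD01} carried the
problem over to abstract seminorms and to general bases in the space
$H(\mathcal{M})$ of analytic functions on a complex manifold
$\mathcal{M}.$ Their theorem on bases is local: if
$\varphi_0\equiv 1$ and all other $\varphi_n$ vanish at a point
$z_0,$ then a Bohr inequality holds on a sufficiently small
neighborhood of $z_0.$ P. Lass\`ere and E. Mazzilli \cite{LM} later
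obtained such an inequality on a prescribed continuum in
$\mathbb{C},$ for the basis of its Faber polynomials.

Following A. Aytuna and P. Djakov \cite{AD}, we say that a basis
$(\varphi_n)_{n=0}^\infty$ in $H(\mathcal{M})$ has the {\em Global
Bohr Property} ($GBP$) if each compact $K\subset\mathcal{M}$ lies in
a compact $K_1\subset\mathcal{M}$ such that
\begin{equation}
\label{gbp}
\sum_{n=0}^\infty |c_n| \sup_K|\varphi_n| \leq \sup_{K_1}|f|
\qquad \text{for all } f=\sum_{n=0}^\infty c_n\varphi_n \in
H(\mathcal{M}).
\end{equation}
The main theorem of \cite{AD} concerns Stein manifolds with the
{\em Liouville Property}, that is, with no bounded analytic functions
other than constants. It asserts that there a basis has $GBP$ exactly
when it contains a constant.

The proof in \cite{AD} starts from the Dynin--Mityagin theorem, which
gives (\ref{gbp}) up to a constant factor. To remove the factor, it
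treats first the auxiliary basis $1,\ \varphi_n-\varphi_n(z_0),$
$n\geq 1.$ This is done by a Borel--Carath\'eodory inequality on
$\mathcal{M},$ derived from a Schwarz lemma on $\mathcal{M},$ which in
turn comes from a study of extremal functions. A further argument,
based on the Grothendieck--Pietsch criterion, leads back to the given
basis. The proof in \cite{LM} also passes to this auxiliary basis and
back.

In this paper we show that these steps can be omitted. The left side
of (\ref{gbp}) is a continuous seminorm which equals $1$ at $f=1,$
and these two properties alone imply the inequality
(Theorem~\ref{semi}). The proof takes one paragraph and does not
involve bases or Steinness. Its tools are not new. Splitting off
$f(z_0)$ and controlling the rest by its real part is a standard route
to Bohr inequalities, followed for instance in \cite{AD,LM}. Montel's
theorem and a M\"obius map of a half-plane occur in
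\cite[Theorems 7 and 8]{AD}. Our contribution is the statement for an
arbitrary seminorm, which makes the change of basis unnecessary, and
its direct proof, which needs no intermediate inequalities.

Section~2 contains an elementary proof that the seminorm in question
is continuous, so that no theory of nuclear spaces is needed. A reader
who accepts the Dynin--Mityagin theorem, as is done in \cite{AD}, may
skip that proof. In Section~3 we illustrate the idea on
$\mathbb{C}^d,$ where it gives an explicit $K_1.$ The general theorem
is proved in Section~4, independently of Section~3.

\section{Preliminaries}

Throughout, $\mathcal{M}$ is a connected, second countable complex
manifold of dimension $d\geq 1,$ and compact sets are nonempty. We
write $|f|_K=\sup_K|f|.$ These seminorms, with $K$ compact, make
$H(\mathcal{M})$ a Fr\'echet space. A sequence
$(\varphi_n)_{n=0}^\infty$ is a {\em basis} if each
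$f\in H(\mathcal{M})$ has exactly one expansion
$f=\sum c_n(f)\varphi_n$ convergent in this space. Given a basis, put
$$
p_K(f)=\sum_{n=0}^\infty |c_n(f)|\,|\varphi_n|_K .
$$
Observe that
\begin{equation}
\label{one}
p_K(1)=1 \quad \text{if one of the functions $\varphi_n$ is a
constant,}
\end{equation}
because the expansion of $1$ then consists of a single term.

The only result from functional analysis that we use is Banach's
theorem that, for a basis in any Fr\'echet space, the maps
$f\mapsto c_n(f)\varphi_n$ are equicontinuous. It is a consequence of
the open mapping theorem (see \cite[Chapter 28]{MV}). In our setting
it says that for each compact $K$ there are a compact $K'$ and $A>0$
with
\begin{equation}
\label{eq}
|c_n(f)|\,|\varphi_n|_K \leq A\,|f|_{K'}
\qquad \text{for all } n \text{ and all } f\in H(\mathcal{M}).
\end{equation}

The next proposition is a special case of the theorem of Dynin and
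Mityagin \cite{DM,M}. We prove it by a dimension count, in the spirit
of the classical arguments with Kolmogorov diameters.

\begin{Proposition}
\label{cont}
For every basis in $H(\mathcal{M})$ and every compact $K,$ the
seminorm $p_K$ is finite and continuous.
\end{Proposition}

\begin{proof}
Take $K'$ and $A$ from (\ref{eq}). Choose $s$ closed coordinate balls
of radius $1$ such that the concentric balls of radius $1/2$ cover
$K',$ and let $L$ be the union of the larger balls. If
$g\in H(\mathcal{M})$ vanishes to order at least $m\geq 0$ at the $s$
centers, then the Schwarz lemma on complex lines through the centers
gives $|g|_{K'}\leq 2^{-m}|g|_L.$ This vanishing amounts to at most
$sm^d$ linear conditions on $g.$

Put $t_n=|\varphi_n|_K/|\varphi_n|_L;$ the denominator is positive by
the identity theorem. For any set $I$ of $sm^d+1$ indices, some
nontrivial combination
$g=\sum_{n\in I} b_n\varphi_n/|\varphi_n|_L$ satisfies the above
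conditions. Scale it so that $\max_I|b_n|=|b_k|=1.$ Then
$$
t_k=|c_k(g)|\,|\varphi_k|_K \leq A\,2^{-m}|g|_L
\leq A\,2^{-m}(sm^d+1)=:\varepsilon_m .
$$
Thus at most $sm^d$ of the numbers $t_n$ exceed $\varepsilon_m.$ In
particular, none exceeds $\varepsilon_0.$ Since $\varepsilon_m\to 0,$
each nonzero $t_n$ satisfies
$\varepsilon_{m+1}<t_n\leq\varepsilon_m$ for some $m,$ whence
$$
T:=\sum_{n=0}^\infty t_n \leq
\sum_{m=0}^\infty s(m+1)^d\,\varepsilon_m<\infty .
$$
Finally, (\ref{eq}) applied to $L$ gives a compact $L'$ and $A'>0$
such that
$p_K(f)=\sum t_n\,|c_n(f)|\,|\varphi_n|_L\leq TA'\,|f|_{L'}$ for all
$f.$
\end{proof}

\section{Bohr property of bases of entire functions}

Let $B(r)$ be the closed Euclidean ball of radius $r$ about the origin
of $\mathbb{C}^d.$ The Borel--Carath\'eodory inequality
\cite[\S 5.5]{T}, used on each complex line through the origin, shows
that an entire function $g$ with $g(0)=0$ satisfies
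\begin{equation}
\label{bc}
|g|_{B(r)}\leq \frac{2r}{R-r}\,\sup_{B(R)}\operatorname{Re} g,
\qquad 0<r<R.
\end{equation}

\begin{Theorem}
\label{entire}
Every basis in $H(\mathbb{C}^d)$ that contains a constant has $GBP.$
\end{Theorem}

\begin{proof}
Let $K$ be compact. By Proposition~\ref{cont}, there are $C,r>0$ with
$K\subset B(r)$ and $p_K\leq C\,|\cdot|_{B(r)}.$ Put $R=(2C+1)r.$
Given $f,$ multiply it by a unimodular number so that $a=f(0)\geq 0.$
The triangle inequality, (\ref{one}) and (\ref{bc}) yield
$$
p_K(f)\leq a+p_K(f-a)\leq a+C\,|f-a|_{B(r)}
\leq a+\sup_{B(R)}\operatorname{Re}\,(f-a)\leq |f|_{B(R)}.
$$
So (\ref{gbp}) holds with $K_1=B(R).$
\end{proof}

This computation is made in \cite{AD} for the auxiliary basis. With
the triangle inequality as its first step, it applies directly to the
given basis, and indeed to any continuous seminorm $p$ with $p(1)=1.$

\section{Complex manifolds with Liouville Property}

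On a general manifold we do not look for a substitute for (\ref{bc}),
but argue by contradiction.

\begin{Theorem}
\label{semi}
Suppose that $\mathcal{M}$ has the Liouville Property, and let $p$ be
a continuous seminorm on $H(\mathcal{M})$ with $p(1)=1.$ Then there
is a compact $K_1\subset\mathcal{M}$ such that $p(f)\leq |f|_{K_1}$
for all $f\in H(\mathcal{M}).$
\end{Theorem}

\begin{proof}
Exhaust $\mathcal{M}$ by relatively compact open sets
$D_1\subset D_2\subset\cdots,$ and fix $z_0\in D_1.$ If no
$\overline{D}_j$ can serve as $K_1,$ there are
$f_j\in H(\mathcal{M})$ with $p(f_j)=1$ and $|f_j|<1$ on $D_j.$ After
multiplying by unimodular numbers, we have $a_j:=f_j(z_0)\in[0,1).$
Define $g_j\in H(\mathcal{M})$ by
$$
f_j=a_j+(1-a_j)\,g_j .
$$
Then $g_j(z_0)=0$ and $\operatorname{Re} g_j<1$ on $D_j.$ Moreover
$p(g_j)\geq 1,$ because
$$
1=p(f_j)\leq a_j+(1-a_j)\,p(g_j).
$$
The function $h_j=1/(2-g_j)$ is analytic and bounded by $1$ on $D_j,$
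and $h_j(z_0)=1/2.$ By Montel's theorem and the diagonal process, a
subsequence of $(h_j)$ converges uniformly on compact sets to a
bounded analytic function on $\mathcal{M}.$ By the Liouville
Property, the limit is the constant $1/2.$ Along this subsequence
$g_j=2-1/h_j\to 0$ uniformly on compact sets, so $p(g_j)\to 0.$ This
contradicts $p(g_j)\geq 1.$
\end{proof}

The theorem of Aytuna and Djakov \cite[Theorems 3 and 9, Corollary
10]{AD} follows at once, without the assumption that $\mathcal{M}$ is
Stein.

\begin{Theorem}
\label{main}
Suppose that $\mathcal{M}$ has the Liouville Property. Then the bases
in $H(\mathcal{M})$ with $GBP$ are precisely those that contain a
constant function.
\end{Theorem}

\begin{proof}
Let the basis contain a constant, and let $K$ be compact. By
Proposition~\ref{cont} and (\ref{one}), Theorem~\ref{semi} applies to
$p_K.$ This gives (\ref{gbp}), and $K_1$ may be enlarged so as to
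contain $K.$

For the converse we argue as in \cite{AD}. Pick $n$ with
$c_n(1)\neq 0.$ Taking $f=1$ in (\ref{gbp}), we get
$|\varphi_n|_K\leq 1/|c_n(1)|$ for all compact $K.$ Hence $\varphi_n$
is bounded, and therefore constant.
\end{proof}

Theorem~\ref{semi} also gives the best constant for a basis that
contains no constant function.

\begin{Corollary}
Suppose that $\mathcal{M}$ has the Liouville Property. For any basis
in $H(\mathcal{M})$ and any compact $K$ there is a compact $K_1$ such
that
$$
p_K(f)\leq p_K(1)\,|f|_{K_1} \qquad \text{for all } f\in
H(\mathcal{M}).
$$
No smaller factor is possible, whatever the choice of $K_1.$
\end{Corollary}

\begin{proof}
We have $p_K(1)\geq |1|_K=1,$ so Theorem~\ref{semi} applies to
$p_K/p_K(1).$ Equality holds for $f=1.$
\end{proof}

\begin{Remark}
The conclusion of Theorem~\ref{semi} characterizes the Liouville
Property.
\end{Remark}

Indeed, let $f\in H(\mathcal{M})$ be bounded, with $f(z)\neq f(w)$ for
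some $z,w.$ For $\lambda>0$ the seminorm
$p(g)=|g(z)|+\lambda\,|g(z)-g(w)|$ is continuous and $p(1)=1,$ but
$p(f)>\sup_{\mathcal{M}}|f|$ when $\lambda$ is large.

\end{document}
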